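\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\G{{\mathcal G}}

\title{Free limits of Thompson's group $F$ from a single walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Akhmedov, Stein and Taback that, for each $l \geq 3$, the free group of rank $l$ is a limit of $l$-markings of Thompson's group $F$. One explicit walk on the real line rules out all short relations, and the markings generate $F$ by inspection. With one further lemma, the same walk gives Brin's theorem for $l=2$.
\end{abstract}

\maketitle

\section{Introduction}

The space $\G_l$ of groups marked by $l$ generators, studied by Grigorchuk \cite{G}, regards two marked groups as close when they satisfy the same short relations. The limits of free groups in these spaces are the limit groups of Sela \cite{CG}. One may also fix a group which is not free, vary its generators, and ask whether a free group appears in the limit. This happens exactly when the group has generating sets of a fixed size whose shortest relations are arbitrarily long.

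Thompson's group $F$ is a natural test case, since Brin and Squier \cite{BS} showed that it has no non-abelian free subgroup and yet satisfies no law. Answering part of a question of Sapir, Akhmedov, Stein and Taback \cite{AST} proved that $F$ has markings converging to the free group in $\G_l$ for each $l \geq 3$. Brin \cite{B} settled the case $l=2$ by a long calculation. The simplest earlier proof that we know is due to Lodha \cite[Section 4]{L}, who also treats $l=2$. He uses the absence of laws in $F$ to obtain pairs with no short relations, and inserts copies of them into both standard generators. He then shows that the altered pair still generates $F$, by recovering the commutator subgroup of a smaller copy of $F$.

Our aim is a proof which needs neither the theorem on laws nor any work to establish generation. We give it in Section \ref{sec:free}; see Theorem \ref{thm:girth} and Corollary \ref{cor:limit}. The only fact about $F$ that we quote is its usual action on the line, with its two generators. There are two steps. First, we take one reduced word which contains all the short ones and turn it into a walk on the line. The first letter moves by $\pm 1$, and every other letter, whatever its sign, moves a fixed small distance to the right. The walk never revisits a point, so generators which follow it satisfy no short relation. Second, we store two of these generators in a single element, on two adjacent intervals. This leaves a place in the marking for the second standard generator of $F$.

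Several ingredients have precedents. Making a reduced word move a point along a path of distinct points is a classical device, which Ab\'ert \cite{A} used to exclude laws. Our walk is a uniform version of the increasing sequences of points chosen in \cite[Section 3]{AST}. That paper also multiplies the second standard generator by a word in the other entries of the marking, as we do. Storing several elements in translates of one goes back to B.~H. and H.~Neumann \cite{NN}, and related arguments for marked wreath products appear in \cite{BE}. Combining these ideas as we do removes the separate treatment of each word in \cite{AST}, together with the rewriting of words, the estimates on their lengths and supports, and the auxiliary fact about a one-relator presentation.

In Section \ref{sec:two}, which is not needed for the main theorem, we deduce Brin's theorem from the same walk. The non-free limits computed in the last section of \cite{AST} are not considered here.

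\section{Preliminaries}

\subsection{Thompson's group $F$ on the line}

We regard $F$ as the group of increasing piecewise-linear homeomorphisms of $\R$ such that
\begin{enumerate}
\item there are finitely many breakpoints, all with dyadic rational coordinates,
\item every slope is a power of $2$, and
\item near each of $-\infty$ and $+\infty$ the map is translation by an integer.
\end{enumerate}
This group is isomorphic to the familiar one acting on $[0,1]$, and it is generated by
$$a(t)=t+1 \qquad \text{and} \qquad
b(t)=\begin{cases} t & \text{if } t \leq 0,\\ 2t & \text{if } 0 \leq t \leq 1,\\ t+1 & \text{if } t \geq 1; \end{cases}$$
see \cite[Section 3.1]{BB}. These correspond to the inverses of the standard generators $x_0$ and $x_1$.

Maps are composed from right to left. An element $g$ is {\em supported in} a closed interval $J$ if it fixes every point outside the interior of $J$. In that case $g$ preserves $J$, and $a^kga^{-k}$ is supported in $J+k$.

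The following lemma is standard \cite[Lemma 4.2]{CFP}; we recall its proof.

\begin{lemma}\label{lemma:extend}
Let $q_0<\cdots<q_r$ and $q'_0<\cdots<q'_r$ be dyadic rationals with $q_0=q'_0$ and $q_r=q'_r$. Then some element of $F$ supported in $[q_0,q_r]$ sends each $q_i$ to $q'_i$.
\end{lemma}

\begin{proof}
Cut $[q_{i-1},q_i]$ and $[q'_{i-1},q'_i]$ into pieces of length $2^{-k}$, with $k$ large. Bisect pieces of whichever interval has fewer until the two counts agree, and map the pieces to one another affinely and in order. Do this for each $i$, and extend by the identity.
\end{proof}

\subsection{Girth and free limits}

A {\em relation} of a tuple $S$ of group elements is a nonempty reduced word which evaluates to the identity at $S$. A {\em marking} of a group $G$ is a tuple $S$ which generates $G$, and the {\em girth} of $(G,S)$ is the least length of a relation of $S$. The girth of $G$ is the supremum over all finite markings.

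A sequence in $\G_l$ converges to $(G,S)$ if, for each $m$, all but finitely many of its terms have the same relations of length at most $m$ as $(G,S)$. In particular, it converges to the free group $F_l$, marked by a basis, exactly when the girths tend to infinity.

\section{Free limits of $F$ within $\G_l$ for $l \geq 3$}
\label{sec:free}

We first show that short relations can be excluded by prescribing the generators on one bounded interval.

\begin{proposition}\label{prop:walk}
Let $l \geq 2$ and $m \geq 1$. There are an integer $N \geq 1$ and elements $u_1,\dots,u_{l-1} \in F$, supported in $[-N,0]$, with the following property. If $g_j \in F$ agrees with $u_j$ on $[-N,0]$ for each $j$, then $(a,g_1,\dots,g_{l-1})$ has no relation of length at most $m$.
\end{proposition}

\begin{proof}
List the nonempty reduced words of length at most $m$ in $x,y_1,\dots,y_{l-1}$, and join them into one word, placing between each two neighbors a letter which cancels with neither. This gives a reduced word $W=s_n \cdots s_1$ having each of them as a subword. Put $\epsilon=2^{-n}$ and $N=2n+2$, and define a walk by $p_0=-n-1$ and
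$$p_i=\begin{cases} p_{i-1} \pm 1 & \text{if } s_i=x^{\pm 1},\\ p_{i-1}+\epsilon & \text{otherwise.}\end{cases}$$
The points $p_0,\dots,p_n$ are multiples of $\epsilon$ lying in $(-N,0)$.

These points are distinct. Indeed, for $i<k$ we have $p_k-p_i=e+r\epsilon$, where $e$ is the exponent sum of $x$ in $s_k \cdots s_{i+1}$ and $r$ is the number of its letters other than $x^{\pm1}$. Since $0 \leq r\epsilon<1$, the difference vanishes only if $r=e=0$, which is impossible for a nonempty reduced word.

Fix $j$. Draw an arrow from $p_{i-1}$ to $p_i$ whenever $s_i=y_j$, and from $p_i$ to $p_{i-1}$ whenever $s_i=y_j^{-1}$, as in Figure \ref{fig:walk}. Consider two of these arrows, coming from $s_i$ and $s_k$ with $p_i<p_k$. Then $p_i \leq p_k-\epsilon=p_{k-1}$. If the inequality is strict, the first arrow lies entirely to the left of the second. Otherwise $k=i+1$, so $s_k=s_i$ because $W$ is reduced, and the second arrow is the first one shifted by $\epsilon$. In both cases the two tails and the two heads are in the same strict order. By Lemma \ref{lemma:extend}, some $u_j \in F$ supported in $[-N,0]$ sends every tail to its head.

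Now substitute $a$ for $x$ and $g_j$ for $y_j$. Each letter $s_i$ then sends $p_{i-1}$ to $p_i$. Hence each nonempty subword $s_k \cdots s_{i+1}$ of $W$ sends $p_i$ to $p_k \neq p_i$, and is not a relation.
\end{proof}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[xscale=1.7,yscale=1.4]
\node (p0) at (0,0) {$p_0$};
\node (p1) at (1,0) {$p_1$};
\node (p2) at (2,0) {$p_2$};
\node (p3) at (2,1) {$p_3$};
\node (p4) at (3,1) {$p_4$};
\node (p5) at (3,0) {$p_5$};
\node (p6) at (4,0) {$p_6$};
\draw[->] (p0) -- node[below] {$y$} (p1);
\draw[->] (p1) -- node[below] {$y$} (p2);
\draw[->,dashed] (p2) -- node[left] {$x$} (p3);
\draw[->] (p4) -- node[above] {$y$} (p3);
\draw[->,dashed] (p5) -- node[right] {$x$} (p4);
\draw[->] (p6) -- node[below] {$y$} (p5);
\end{tikzpicture}
\caption{The walk of the word $y^{-1}x^{-1}y^{-1}xy^2$, with the line cut into rows. A step to the right adds $\epsilon$ and a step up adds $1$.}
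\label{fig:walk}
\end{center}
\end{figure}

\begin{theorem}[\cite{AST}]\label{thm:girth}
For every $l \geq 3$ and $m \geq 1$ there is a marking $S_{l,m}$ of $F$ by $l$ elements such that $(F,S_{l,m})$ has girth greater than $m$. In particular, the girth of $F$ is infinite.
\end{theorem}

\begin{proof}
Take $N$ and $u_1,\dots,u_{l-1}$ from Proposition \ref{prop:walk}, and set
$$v=u_1\,(a^Nu_2a^{-N}), \qquad S_{l,m}=(a,\ v,\ a^{-N}va^N b,\ u_3,\dots,u_{l-1}).$$
The first three entries generate a subgroup containing $a$ and $b$, so $S_{l,m}$ is a marking of $F$. The elements $a^Nu_2a^{-N}$, $a^{-N}u_1a^N$ and $b$ all fix $[-N,0]$ pointwise. On this interval, therefore, $v$ agrees with $u_1$ and $a^{-N}va^Nb=(a^{-N}u_1a^N)\,u_2\,b$ agrees with $u_2$. By Proposition \ref{prop:walk}, $S_{l,m}$ has no relation of length at most $m$.
\end{proof}

Letting $m$ grow, we obtain the free limits.

\begin{corollary}\label{cor:limit}
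For every $l \geq 3$, the marked groups $(F,S_{l,m})$ converge in $\G_l$, as $m \to \infty$, to the free group $F_l$ marked by a basis.
\end{corollary}

\section{A free limit of $F$ within $\G_2$}
\label{sec:two}

With only two generators there is no spare entry in the marking, and generation needs an argument. As in \cite{B} and \cite{L}, we remove the perturbation by taking a commutator with a distant conjugate. Here only one generator has been perturbed, so we can conjugate by the translation $a$.

For $i \in \Z$ let $b_i=a^iba^{-i}$. This element is supported in $[i,\infty)$ and agrees with $a$ on $[i+1,\infty)$. Hence each $b_ib_j^{-1}$ is supported in a bounded interval. If $g$ is supported in $J$, then $fgf^{-1}$ depends only on $g$ and the restriction of $f$ to $J$. In particular $b_ib_jb_i^{-1}=b_{j+1}$ for $i<j$.

\begin{lemma}\label{lemma:generate}
Let $N \geq 1$ be an integer and let $u \in F$ be supported in $[-N,0]$. Then $a$ and $c=ub_N$ generate $F$.
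\end{lemma}

\begin{proof}
Let $H=\langle a,c \rangle$. This subgroup contains $d=a^Nca^{-N}=u'b_{2N}$, where $u'=a^Nua^{-N}$ is supported in $[0,N]$. The elements $u$ and $u'$ commute with each other and with $b_N$ and $b_{2N}$, so
$$cdc^{-1}d^{-1}=b_Nb_{2N}b_N^{-1}b_{2N}^{-1}=b_{2N+1}b_{2N}^{-1}.$$
Conjugating by powers of $a$ and multiplying, we see that $H$ contains $K=\langle b_ib_j^{-1} \mid i,j \in \Z \rangle$.

The subgroup $K$ is normalized by $a$, and we check that it is normalized by $b$. Given $k \in K$, choose an integer $r$ so that $k$ is supported in $(-\infty,r]$, and let $f=bb_r^{-1} \in K$. On $(-\infty,r]$ the map $f^{\pm1}$ agrees with $b^{\pm1}$, because $b_r$ is the identity there and $b^{-1}(t) \leq t$ for all $t$. Thus $b^{\pm1}kb^{\mp1}=f^{\pm1}kf^{\mp1} \in K$.

Since $K$ is normal and contains $aba^{-1}b^{-1}=b_1b_0^{-1}$, the quotient $F/K$ is abelian, and we may write $u=ka^pb^q$ with $k \in K$. Both $u$ and $k$ are the identity near $\pm\infty$. Looking near $-\infty$ gives $p=0$, and then looking near $+\infty$ gives $q=0$. So $u \in K \subseteq H$. It follows that $b_N=u^{-1}c \in H$, and $H=F$.
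\end{proof}

\begin{theorem}[\cite{B}]\label{thm:two}
The free group $F_2$, marked by a basis, is a limit in $\G_2$ of markings of $F$.
\end{theorem}

\begin{proof}
Given $m$, take $N$ and $u_1$ from Proposition \ref{prop:walk} with $l=2$. The pair $(a,u_1b_N)$ generates $F$ by Lemma \ref{lemma:generate}. It has no relation of length at most $m$, because $u_1b_N$ agrees with $u_1$ on $[-N,0]$.
\end{proof}

\end{document}
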